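\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\gL}{\mathrel{\mathcal L}}
\newcommand{\gR}{\mathrel{\mathcal R}}
\newcommand{\gJ}{\mathrel{\mathcal J}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{corol}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}

\begin{document}
\title{On endomorphism universality of cubic graphs\\ and graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every idempotent monoid is the endomorphism monoid of a connected cubic graph. This completes the solution of a problem posed by Babai and Pultr in 1980, whose commutative case is due to Knauer and Puig i Surroca. For an arbitrary monoid we determine, up to an additive error of one, the least maximum degree of a graph representing it. For every pseudovariety of monoids we determine this degree exactly, and we show that if it is unbounded, then no class excluding a topological minor represents the pseudovariety. Arbitrary topological minors are already forced by commutative inverse monoids, and also by aperiodic inverse monoids.
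\end{abstract}

\section{Introduction}

~\hfill Throughout, graphs, monoids, acts and categories are finite.

By theorems of Frucht~\cite{F39,F49}, each group is the automorphism group of a graph, which can be chosen cubic. Hedrl\'in and Pultr~\cite{HP65} prove the analogue of the first statement for monoids: each monoid is isomorphic to the endomorphism monoid $\End(G)$ of a graph $G$. Hell and Ne\v{s}et\v{r}il~\cite{HN73} show that $G$ can be chosen cubic if the monoid is a group. In general no degree bound is possible, since Babai and Pultr~\cite{BP80} construct monoids all of whose representing graphs contain a subdivision of a prescribed graph. They ask whether bounded degree suffices for idempotent monoids, also called \emph{bands}, or at least for the commutative ones~\cite[Problem 1.4]{BP80}.

Following Knauer and Puig i Surroca~\cite{KP22}, call a graph class \emph{$\End$-universal} for a class of monoids if each of these monoids is isomorphic to $\End(G)$ for some $G$ in the graph class. The main theorem of~\cite{KP22} states that subcubic graphs are $\End$-universal for commutative bands. That paper also treats rectangular bands with an adjoined identity, and shows that completely regular monoids force all topological minors. It leaves open whether bounded degree suffices for all bands, for completely simple monoids, for commutative regular monoids, or for inverse monoids. The same authors later represent every monoid by a regular graph~\cite{KP25}, of a degree depending on the monoid. We know of no further progress on the four questions.

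Here we answer all four. Connected cubic graphs are $\End$-universal for bands (Theorem~\ref{teo:bands}) and for completely simple semigroups with an adjoined identity (Proposition~\ref{prop:cs}). The degree three cannot be lowered even for commutative bands~\cite[Corollary 5.36]{KP22}. In contrast, no class excluding a topological minor is $\End$-universal for commutative inverse monoids, or for aperiodic inverse monoids (Theorem~\ref{teo:top}). The former are completely regular, so this strengthens~\cite[Theorem 6.3]{KP22}.

The positive results come from an algebraic parameter, the \emph{width} $w(M)$. Every connected graph representing a non-trivial monoid $M$ has maximum degree at least $w(M)$, and there is a connected regular one of each degree from $\max(w(M)+1,3)$ on (Theorem~\ref{teo:width}). For a class containing all commutative and all completely regular monoids, the latter bound is the exact one among degrees at least three (Theorem~\ref{teo:exact}). Disconnected graphs are covered by the same parameter for categories (Proposition~\ref{prop:cat}).

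Finally, we solve the degree problem for every \emph{pseudovariety}, that is, every class of monoids closed under submonoids, quotients and finite direct products. Either a pseudovariety is represented by regular graphs of one degree, whose optimal value we determine, or it forces all topological minors (Theorem~\ref{teo:pv}). In particular, we find the largest pseudovariety to which the main theorem of~\cite{KP22} extends (Corollary~\ref{cor:cubic}).

\section{Preliminaries}

Graphs are simple and undirected, and $\Delta(G)$ is the maximum degree of $G$. An \emph{arc-colored digraph} $D$ is a vertex set with a family of binary relations indexed by colors. Its endomorphisms are the maps preserving each relation. Maps are composed from right to left. The \emph{indegree} and \emph{outdegree} of a vertex count arcs of all colors, and their sum is its \emph{degree}. By $\Delta^\pm(D)$ we denote the largest indegree or outdegree within a single color. Connectedness refers to the underlying undirected graph.

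We call $D$ \emph{deterministic} if no vertex has two outgoing arcs of the same color. In that case, two endomorphisms that agree at a vertex $v$ agree at all vertices reachable from $v$ by a directed walk.

We use two known ways of passing to graphs.

\begin{lemma}[{\cite[Lemmas 3.1 and 4.1]{KP22}}]\label{lem:gadget}
For every arc-colored digraph $D$ there is a graph $G$ with $\End(G)\cong\End(D)$ and $\Delta(G)\le\max(\Delta^\pm(D)+1,3)$.
\end{lemma}

\begin{lemma}[{\cite[Section 4]{KP25}}]\label{lem:reggadget}
Let $r\ge3$ and let $D$ be a connected arc-colored digraph in which every vertex has degree $r$, positive indegree and positive outdegree. Then there is a connected $r$-regular graph $G$ with $\End(G)\cong\End(D)$.
\end{lemma}

The graph in Lemma~\ref{lem:reggadget} is obtained by the \v{s}\'ip product of~\cite[Section 4.2]{KP25}, which replaces arcs by the connected indicators constructed in that paper. For bounds on the maximum degree alone, Lemma~\ref{lem:gadget} suffices.

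An \emph{$M$-act} is a set $X$ with a left action of the monoid $M$. We regard $M$ as an $M$-act under left multiplication. A \emph{congruence} of $X$ is an equivalence relation $\theta$ such that $x\mathrel\theta y$ implies $mx\mathrel\theta my$ for all $m\in M$. In particular, congruences of $M$ are left congruences unless we call them two-sided. For congruences $\alpha\subseteq\beta$, the \emph{index} $[\beta:\alpha]$ is the largest number of $\alpha$-classes in a $\beta$-class. A congruence $\theta$ is \emph{$d$-thin} if there are congruences $\theta_0\subseteq\dots\subseteq\theta_k=\theta$ such that $\theta_0$ is equality and $[\theta_j:\theta_{j-1}]\le d$ for all $j$. Intersecting such a chain with a given congruence shows that every congruence contained in a $d$-thin one is $d$-thin.

An act is \emph{primitive} if it has exactly two congruences, namely equality and the full relation. A subset $B$ of an $M$-act is \emph{primitive} if it is a primitive act over the submonoid $M_B=\{m\in M\mid mB\subseteq B\}$. The next two lemmas are elementary; see~\cite{HM88,S10} for the surrounding theory.

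\begin{lemma}\label{lem:cover}
Let $\alpha\subsetneq\beta$ be congruences of an $M$-act $X$ with no congruence strictly between them. Then every $\beta$-class, viewed as a subset of $X/\alpha$, is a singleton or primitive.
\end{lemma}
\begin{proof}
We may assume that $\alpha$ is equality. Let $B$ be a $\beta$-class and $\eta$ a congruence of the $M_B$-act $B$ other than equality. The pairs $(x,y)\in\beta$ such that $mx\mathrel\eta my$ whenever $mx\in B$ form a congruence $\gamma\subseteq\beta$. An element of $M$ sending one point of $B$ into $B$ lies in $M_B$, so $\gamma$ restricts to $\eta$ on $B$. Hence $\gamma=\beta$, and $\eta$ is full.
\end{proof}

\begin{lemma}\label{lem:prim}
Let $B$ be a primitive $S$-act with $|B|\ge3$.
\begin{enumerate}[(i)]
\item $B$ has at most one fixed point, and $Sb=B$ for every non-fixed $b\in B$.
\item If $B$ has a non-identity automorphism, then $|B|$ is prime and the maps induced by $S$ form a transitive cyclic group of order $|B|$.
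\end{enumerate}
\end{lemma}
\begin{proof}
Collapsing an invariant subset gives a congruence. So $B$ is the only invariant subset with more than one element, which gives (i). For (ii), take an automorphism $\sigma$ of prime order. Its cycles form a congruence, so it is a single cycle. The maps commuting with $\sigma$ are then its powers, and $S$ acts non-trivially by (i).
\end{proof}

Green's relations $\mathcal L$, $\mathcal R$, $\mathcal J$ identify the elements generating the same left, right, two-sided ideal, and $\mathcal H=\mathcal L\cap\mathcal R$. We use the following standard facts~\cite[Appendix A]{RS09}. Left multiplication preserves $\mathcal R$ and right multiplication preserves $\mathcal L$. Inside a $\mathcal J$-class, every $\mathcal L$-class meets every $\mathcal R$-class. If $mx\gJ x$, then $mx\gL x$. If $xm\gJ x$, then $xm\gR x$, and right multiplication by $m$ is injective on the $\mathcal L$-class of $x$. A product is a unit only if both factors are. Subgroups of a monoid need not contain its identity, and every subgroup of a quotient is the image of a subgroup. A monoid is \emph{aperiodic} if its subgroups are trivial.

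The pseudovariety $\DS$ consists of the monoids in which every $\mathcal J$-class containing an idempotent is a subsemigroup. It contains all commutative and all completely regular monoids, and so all bands. For $m\ge2$, the \emph{Brandt monoid} $\Br_m$ consists of the $m\times m$ matrix units $e_{ij}$, the zero matrix and the identity matrix. It is an aperiodic inverse monoid.

\begin{lemma}[{\cite[Section 8.1]{A94}, \cite{M81}}]\label{lem:DS}
If $M\in\DS$ and $e\in M$ is idempotent, then the set $\{a\in M\mid e\in MaM\}$ is closed under multiplication. Every pseudovariety not contained in $\DS$ contains $\Br_2$.
\end{lemma}

\section{Factoring Cayley graphs and the width of a monoid}

In the colored Cayley graph of $M$, the arcs of color $c$ describe the map $a\mapsto ac$, and large indegrees come from its large fibers. The aim of this section is to replace that map by a composition of equivariant maps with small fibers.

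\begin{defi}
For $c\in M$, let $\kappa_c$ be the congruence $\{(a,b)\in M\times M\mid ac=bc\}$. The \emph{width} $w(M)$ is the least $d\ge1$ such that $\kappa_c$ is $d$-thin for all $c\in M$.
\end{defi}

For example, groups have width $1$, and the right $k$-cancellative monoids of~\cite{KP22} have width at most $k$.

\begin{lemma}\label{lem:factor}
If $w(M)\le d$, then there is a deterministic arc-colored digraph $D_0$ with $\Delta^\pm(D_0)\le d$ and the following properties. Its vertex set is an $M$-act containing $M$, every vertex is reachable from $1\in M$, and its endomorphisms are exactly the maps $v\mapsto mv$ with $m\in M$. In particular, $\End(D_0)\cong M$.
\end{lemma}
\begin{proof}
For each $c\in M$ choose a chain $\theta^c_0\subseteq\dots\subseteq\theta^c_k=\kappa_c$ witnessing $d$-thinness. By repeating terms, we use the same $k\ge1$ for all $c$. The vertex set is the disjoint union of $M$ and the acts $M/\theta^c_j$ with $c\in M$ and $0<j<k$. For these $j$, write $[a]^c_j$ for the class of $a$ in $M/\theta_j^c$. Further, put $[a]^c_0=a$ and $[a]^c_k=ac$, both in $M$. For $1\le j\le k$, the arcs of color $(c,j)$ are
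\[([a]^c_{j-1},[a]^c_j),\qquad a\in M.\]
They describe an equivariant map with fibers of size at most $d$. So $D_0$ is deterministic, $\Delta^\pm(D_0)\le d$, and $M$ acts by endomorphisms.

The colors $(a,1),\dots,(a,k)$ lead from $1$ to $a$, and all $[a]^c_j$ are reachable from $a$. The vertices in $M$ are exactly the tails of the arcs of color $(1,1)$. Hence any endomorphism sends $1$ to some $m\in M$, and then it agrees with $v\mapsto mv$ everywhere.
\end{proof}

Conversely, a connected graph supplies chains of congruences. They are the analogue for endomorphisms of the stabilizer chains used for automorphism groups of graphs of bounded degree, as in~\cite{L82}.

\begin{lemma}\label{lem:necessary}
If $G$ is a connected graph with at least one edge, then $w(\End(G))\le\Delta(G)$.
\end{lemma}
\begin{proof}
Let $c\in M=\End(G)$. Order the vertices as $v_1,\dots,v_n$ so that $v_1,v_2$ lie in the image of $c$ and each vertex except $v_1$ has an earlier neighbor. Consider the congruences
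\[\rho_i=\{(a,b)\in M\times M\mid av_h=bv_h\text{ for all }h\le i\}.\]
Then $\rho_n$ is equality and $\kappa_c\subseteq\rho_2$. Let $v_j$ be an earlier neighbor of $v_{i+1}$. The $\rho_{i+1}$-classes inside the $\rho_i$-class of $a$ are distinguished by the image of $v_{i+1}$, which is a neighbor of $av_j$. Thus $[\rho_i:\rho_{i+1}]\le\Delta(G)$ for all $i\ge1$, and $\kappa_c$ is $\Delta(G)$-thin.
\end{proof}

Both arguments extend to disconnected graphs. For a category $\mathcal C$, let $X_i$ be the set of arrows with source $i$, and put $M(\mathcal C)=\prod_iX_i$. An element $f\in M(\mathcal C)$ acts on an arrow $x$ with target $j$ by $fx=f_j\circ x$. The rule $(fg)_i=fg_i$ makes $M(\mathcal C)$ a monoid, over which each $X_i$ is an act. Say that $\mathcal C$ has \emph{width at most $d$} if, for every arrow $c:i\to j$, the kernel of the equivariant map $X_j\to X_i$, $x\mapsto x\circ c$, is $d$-thin.

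\begin{prop}\label{prop:cat}
Let $d\ge2$. If $\Delta(G)\le d$, then $\End(G)\cong M(\mathcal C)$ for a category $\mathcal C$ of width at most $d$. Conversely, for each such category there is a graph $G$ with $\Delta(G)\le d+1$ and $\End(G)\cong M(\mathcal C)$.
\end{prop}
\begin{proof}
Given $G$, let $\mathcal C$ consist of its components $G_i$ and all homomorphisms between them. Then $M(\mathcal C)=\End(G)$, and $X_j$ is the set of homomorphisms $G_j\to G$. For $c:G_i\to G_j$, order the vertices of $G_j$ so that the first lies in the image of $c$ and all others have an earlier neighbor. As in Lemma~\ref{lem:necessary}, agreement on initial segments gives a chain of congruences of $X_j$ with indices at most $d$. Its largest member contains the kernel in question.

For the converse, start with the disjoint union of the $X_i$. For each $c:i\to j$, insert the quotients of $X_j$ along a witnessing chain as in Lemma~\ref{lem:factor}, identifying the last one with $X_j\circ c\subseteq X_i$. The resulting digraph $D$ is deterministic, $\Delta^\pm(D)\le d$, and $M(\mathcal C)$ acts faithfully on it. The set $X_i$ consists of the tails of color $(\mathrm{id}_i,1)$, so an endomorphism sends each $\mathrm{id}_i$ to some $f_i\in X_i$. Every vertex is reachable from an identity arrow, so this endomorphism is the action of $(f_i)_i$. Now apply Lemma~\ref{lem:gadget}.
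\end{proof}

\section{Filling up degrees and representations by regular graphs}

Lemmas~\ref{lem:factor} and~\ref{lem:gadget} already represent $M$ with maximum degree at most $\max(w(M)+1,3)$. In this section we prove the following lemma, which gives regularity without raising the degree (Theorem~\ref{teo:width}).

\begin{lemma}\label{lem:regular}
If $d\ge2$ and $w(M)\le d$, then $M\cong\End(D)$ for a connected arc-colored digraph $D$ in which every vertex has degree $d+1$, positive indegree and positive outdegree.
\end{lemma}

The usual way to make a graph regular is to take several copies and join corresponding vertices of low degree. To keep the endomorphisms under control, we arrange that units preserve the copies, while all other elements of $M$ fold them onto a single one. Let $D_0$ be as in Lemma~\ref{lem:factor}, with vertex set $V_0$, and put $\Omega=\{0,\dots,d\}$.

\paragraph{The copies:}
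For $\tau\in\Omega$, let $\sigma_\tau$ be a permutation of $\Omega$ that fixes $\tau$ and is a cycle on the other $d\ge2$ points. The digraph $D_1$ has vertex set $V_0\times\Omega$ and contains a copy of $D_0$ on each $V_0\times\{\omega\}$. In addition, for each $\tau\in\Omega$, $a\in M$ and $\omega\in\Omega$, it has an arc of a new color $\tau$ from $(a,\omega)$ to
\[(a,\sigma_\tau\omega)\ \text{ if $a$ is a unit,}\qquad (a,\sigma_0\omega)\ \text{ otherwise.}\]
The new arcs connect $\{1\}\times\Omega$. Hence $D_1$ is connected, and it is deterministic with $\Delta^\pm(D_1)\le d$. Define a faithful action of $M$ by
\[m(v,\omega)=\begin{cases}(mv,\omega)&\text{if $m$ is a unit,}\\(mv,0)&\text{otherwise.}\end{cases}\]

\begin{lemma}\label{lem:D1}
This action identifies $M$ with $\End(D_1)$.
\end{lemma}
\begin{proof}
Units clearly preserve all arcs. A non-unit $m$ preserves the old arcs, and it sends a new arc inside $\{a\}\times\Omega$ to the loop of the same color at $(ma,0)$.

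Conversely, let $\varphi\in\End(D_1)$. The vertex $(1,\tau)$ has a loop of color $\tau$. So its image is $(m,\tau)$ for a unit $m$, or $(m,0)$ for a non-unit $m$. The new arcs connect $\{1\}\times\Omega$ and never change the first coordinate, so $m$ does not depend on $\tau$. Thus $\varphi$ agrees with $m$ on $\{1\}\times\Omega$, from which every vertex is reachable.
\end{proof}

\paragraph{The blow-up:}
This step is a variant of the construction in~\cite[Section 4]{KP22}. Rename the colors of $D_1$ as $1,\dots,k$. To obtain $D_2$, replace each vertex $x$ by a directed cycle $x_1,\dots,x_{2k}$, in which the arc leaving $x_i$ has a new color $h_i$. For each color $c$ of an arc entering $x$, add a vertex $x^c$ and an arc $(x^c,x_{k+c})$ of a new color $c'$. Each $c$-arc $(y,x)$ of $D_1$ becomes the $c$-arc $(y_c,x^c)$. Then $D_2$ is connected and deterministic, its degrees are at most $d+1$, and its indegrees and outdegrees are positive.

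Every $\varphi\in\End(D_1)$ induces an endomorphism of $D_2$ by $x_i\mapsto\varphi(x)_i$ and $x^c\mapsto\varphi(x)^c$. Conversely, the colors $h_i$ and $c'$ force each endomorphism of $D_2$ to have this form for some map $\varphi$, and the remaining colors force $\varphi\in\End(D_1)$. We may therefore identify $\End(D_2)$ with $M$.

A \emph{column} is a family $(u_\omega)_{\omega\in\Omega}$ of vertices of $D_2$ given by $u_\omega=(v,\omega)_i$ or by $u_\omega=(v,\omega)^c$, for fixed $v$ and $i$ or $c$. The columns partition the vertex set, and the members of a column have the same indegree and outdegree in each color. A unit maps columns onto columns, preserving the index $\omega$. A non-unit is constant on every column.

\paragraph{The bridges and plugs:}
The final digraph $D$ has colors $c^+,c^-$ for each color $c$ of $D_2$, and \emph{inner} colors $0,\dots,d-1$. Replace each $c$-arc $(u,u')$ of $D_2$ by a \emph{bridge}. It consists of two new vertices $s,t$, the $c^+$-arc $(u,s)$, the $c^-$-arc $(t,u')$, the $0$-arc $(t,s)$, and an arc $(s,t)$ in each of the colors $1,\dots,d-1$.

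Now consider a column $(u_\omega)$ whose vertices have degree $\delta$. Let $c$ be the least color of an arc of $D_2$ leaving them, in a fixed order of the colors. For each $j\in\{1,\dots,d+1-\delta\}$ add a \emph{plug of type $j$}. It has new vertices $s_\omega$ for $\omega\in\Omega$ and $t_\tau$ for $\tau\in\Omega\setminus\{j\}$, and the arcs
\[(u_\omega,s_\omega)\text{ of color }c^+,\qquad(t_\tau,s_\tau)\text{ of color }0,\qquad(s_\omega,t_\tau)\text{ of color }1\text{ for }\omega\ne\tau.\]

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
By construction $D$ is connected and has the required degrees. The new vertices of a bridge form a directed $2$-cycle with inner colors, and no plug contains such a cycle. So an endomorphism of $D$ maps bridges to bridges of the same color. It therefore restricts to some $m\in\End(D_2)=M$, which determines it on the bridges. Every $m$ extends to the bridges, and it remains to show that it extends uniquely to each plug.

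Take a plug of type $j$ with the notation above. Its new vertices are connected by arcs of inner colors, so they must be mapped into a single bridge or plug.

Suppose that $m$ is not a unit, so that all $u_\omega$ have the same image $u$. Each bridge or plug contains at most one $c^+$-out-neighbor of $u$. Hence all $s_\omega$ have the same image, and the image of the plug contains a directed $2$-cycle. It must be the bridge of the unique $c$-arc leaving $u$ in $D_2$. The only possible extension is thus $s_\omega\mapsto s$, $t_\tau\mapsto t$, and it does preserve all arcs.

Suppose that $m$ is a unit. The vertices $mu_\omega$ are distinct, so the image lies in a plug at the column $(mu_\omega)$, and $s_\omega\mapsto s_\omega$. The $0$-arcs then force $t_\tau\mapsto t_\tau$ for all $\tau\ne j$, so that plug has type $j$. Since $m$ is an automorphism of $D_2$, this plug exists and uses the same color $c^+$. Again there is exactly one extension.
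\end{proof}

Combining Lemmas~\ref{lem:necessary}, \ref{lem:regular} and~\ref{lem:reggadget}, we arrive at:

\begin{teo}\label{teo:width}
Let $M$ be a monoid and $d\ge2$. If $w(M)\le d$, then $M\cong\End(G)$ for a connected $(d+1)$-regular graph $G$. If $w(M)>d$, then $M$ is not the endomorphism monoid of any connected graph of maximum degree at most $d$.
\end{teo}

\section{Bands}

In this section we bound the width of bands and of many other monoids in $\DS$. By Lemma~\ref{lem:cover}, it is enough to bound the size of primitive acts.

\subsection{Primitive acts}

The proof of the next lemma passes to a smallest non-trivial image and the group acting on it. This technique is familiar from tame congruence theory~\cite{HM88} and from Steinberg's work on primitive transformation monoids~\cite{S10}.

\begin{lemma}\label{lem:DSprim}
Let $S\in\DS$ and let $B$ be a primitive $S$-act with $|B|\ge3$. Then $B$ has no fixed point. If all subgroups of $S$ are nilpotent, then $|B|$ is a prime dividing the order of one of them.
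\end{lemma}
\begin{proof}
Passing to a quotient, we assume that $S$ is a monoid of maps $B\to B$. Let $S'$ be the set of its non-constant elements; it contains the identity. For $a\in S'$, the pairs $(x,y)$ with $atx=aty$ for all $t\in S$ form a congruence that is not full. Hence
\begin{equation}\label{eq:sep}
\text{for all $a\in S'$ and $x\ne y$ there is $t\in S$ with $atx\ne aty$.}
\end{equation}
Choose $s\in S'$ whose image $T$ is as small as possible. By~\eqref{eq:sep}, some $sts$ is non-constant. By minimality $st$ permutes $T$, so it has an idempotent power $e$ with image $T$. Likewise, every non-constant element of $eSe$ permutes $T$, and so has $e$ as a power.

Let $a\in S'$. Two applications of~\eqref{eq:sep} give $t,t'\in S$ such that $et'ate$ is non-constant. Hence $e\in SaS$. Conversely, $e\in SaS$ implies $a\in S'$. By Lemma~\ref{lem:DS}, the set $S'$ is closed under multiplication. Thus $\Gamma=eS'e$ is a group acting faithfully on $T$.

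If $\eta$ is a congruence of the $\Gamma$-act $T$, then the pairs $(x,y)$ with $eax\mathrel\eta eay$ for all $a\in S$ form a congruence of $B$ that restricts to $\eta$. So $T$ is a primitive $\Gamma$-act. As its orbits form a congruence, either $\Gamma$ is transitive, or $\Gamma$ is trivial and $|T|=2$.

\medskip\noindent\textbf{Claim.} If the point stabilizers of $\Gamma$ on $T$ are trivial, then $B=T$.

\noindent\textit{Proof of the Claim.}
Call the sets $tT$ with $t\in S'$ \emph{traces}. An element of $S$ maps each trace to a trace or to a point. So the equivalence relation generated by lying in a common trace is a congruence, and it is full because $|T|\ge2$.

Fix $a\in S'$. On the trace $tT$ we have $ea=\gamma_te$, where $\gamma_t=(eate)(ete)^{-1}\in\Gamma$. If $x\in tT\cap t'T$, then $\gamma_t$ and $\gamma_{t'}$ agree at $ex$, and so they are equal. Consequently $ea=\gamma e$ on all of $B$, for a single $\gamma\in\Gamma$. Thus $ex=ey$ implies $eax=eay$, and this also holds for constant $a$. The kernel of $e$ is therefore a congruence. It is not full, so $e$ is injective and $B=T$.\hfill$\blacksquare$

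\medskip
Since $|B|\ge3$, the Claim excludes the case of trivial $\Gamma$. So $\Gamma$ is transitive on $T$. A fixed point of $B$ would be a fixed point of $\Gamma$ in $T$, so there is none. By primitivity, a point stabilizer is a maximal subgroup of $\Gamma$. If $\Gamma$ is nilpotent, this subgroup is normal of prime index, and it is trivial because the action is faithful. The Claim then shows that $|B|=|T|=|\Gamma|$ is prime.
\end{proof}

\subsection{Representing bands with degree three}

\begin{teo}\label{teo:nilpotent}
Let $d\ge2$. Let $M\in\DS$ be a monoid whose subgroups are nilpotent, with no prime greater than $d$ dividing their orders. Then $M\cong\End(G)$ for a connected $(d+1)$-regular graph $G$.
\end{teo}
\begin{proof}
For $c\in M$, take a maximal chain of congruences from equality to $\kappa_c$. Submonoids of $M$ inherit the hypotheses. So, by Lemmas~\ref{lem:cover} and~\ref{lem:DSprim}, all indices in the chain are at most $d$. Hence $w(M)\le d$, and Theorem~\ref{teo:width} applies.
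\end{proof}

This covers every commutative monoid, and Proposition~\ref{prop:simple} will show that for these the degree $d+1$ is optimal whenever $d$ is prime. Bands lie in $\DS$ and have only trivial subgroups, so we obtain the answer to the problem of Babai and Pultr:

\begin{teo}\label{teo:bands}
Every idempotent monoid is isomorphic to the endomorphism monoid of a connected cubic graph, and more generally of a connected $r$-regular graph for every $r\ge3$.
\end{teo}

In the completely simple case no restriction on the subgroups is needed.

\begin{prop}\label{prop:cs}
If $M$ arises from a completely simple semigroup $S$ by adjoining an identity, then $M\cong\End(G)$ for a connected cubic graph $G$.
\end{prop}
\begin{proof}
The $\mathcal L$-classes $L_1,\dots,L_k$ in $S$ are left ideals of $M$. Put $L_{k+1}=\{1\}$ and let $c\in M$. Since $S$ is both an ideal and a $\mathcal J$-class, each $\kappa_c$-class has at most one element in each $L_j$. Let $\theta_j$ agree with $\kappa_c$ on the left ideal $L_1\cup\dots\cup L_j$ and have singleton classes elsewhere. The congruences $\theta_0,\dots,\theta_{k+1}$ show that $\kappa_c$ is $2$-thin. Now apply Theorem~\ref{teo:width}.
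\end{proof}

The absence of fixed points in Lemma~\ref{lem:DSprim} also closes the gap in Theorem~\ref{teo:width}.

\begin{teo}\label{teo:exact}
For $M\in\DS$ and $d\ge2$ the following are equivalent:
\begin{enumerate}[(i)]
\item $w(M)\le d$;
\item $M\cong\End(G)$ for a connected $(d+1)$-regular graph $G$;
\item $M\cong\End(G)$ for a connected graph $G$ with $\Delta(G)\le d+1$.
\end{enumerate}
\end{teo}
\begin{proof}
Only (iii)$\Rightarrow$(i) remains, and we may assume that $G$ has an edge. In the notation of the proof of Lemma~\ref{lem:necessary}, refine $\rho_n\subseteq\dots\subseteq\rho_2$ to a maximal chain. Suppose that two consecutive terms, with $\rho_{i+1}\subseteq\alpha\subsetneq\beta\subseteq\rho_i$ and $i\ge2$, have index $d+1$. Let $a\in M$ lie in a $\beta$-class $B\subseteq M/\alpha$ of this size, and let $v_j$ be an earlier neighbor of $v_{i+1}$. By counting, each element of $B$ is a single $\rho_{i+1}$-class, and evaluation at $v_{i+1}$ is an $M_B$-equivariant bijection from $B$ to the neighborhood of $av_j$.

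Since $i\ge2$, the vertex $v_j$ has a neighbor $v_h$ with $h\le i$. Every $s\in M_B$ satisfies $sa\mathrel{\rho_i}a$, and so it fixes the neighbor $av_h$ of $av_j$. Thus $B$ has a fixed point, contrary to Lemmas~\ref{lem:cover} and~\ref{lem:DSprim}. Hence $\rho_2$ is $d$-thin, and so is $\kappa_c$.
\end{proof}

\section{Forcing a topological minor}

We now show that large primitive subsets and large simple groups lead to monoids that force subdivisions of large complete graphs (Theorem~\ref{teo:top}). One construction serves both cases.

Let $N$ be a monoid, let $N\cup\{z\}$ be $N$ with a new zero $z$, and put $[n]=\{1,\dots,n\}$. The monoid $N[n]$ consists of the symbols $s_I$ with $s\in N\cup\{z\}$ and $I\subseteq[n]$, where all $s_\varnothing$ are identified to one element $0$. Its product is
\[s_I\,t_J=(st)_{I\cap J}.\]
It is a quotient of the direct product of $N$ with $n+1$ copies of the multiplicative monoid $\{0,1\}$. We abbreviate $s_{[n]}$ to $s$, and write $i$ for $\{i\}$ in subscripts.

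Up to and including Proposition~\ref{prop:simple}, let $G=(V,E)$ be any graph with $\End(G)=N[n]$. Let $R_I$ be the image of the central idempotent $1_I$. These sets are invariant under all endomorphisms and satisfy $R_I\cap R_J=R_{I\cap J}$. On $R_I$ the maps $s$ and $s_I$ agree, and every endomorphism fixes $R_\varnothing$ pointwise. The following lemma provides the branch vertices. Its proof retracts only some components of a subgraph, an idea taken from~\cite[Section 5.2]{KP22}.

\begin{lemma}\label{lem:branch}
Let $S$ be a submonoid of $N$, and let $s\in N$ satisfy $Ss\ne\{s\}$. For each $i\in[n]$ there is an edge $p_iq_i$ with both ends in $s_i(V)\setminus R_\varnothing$ such that $S$ fixes $p_i$ and one of its neighbors, but does not fix $q_i$. The vertices $p_1,\dots,p_n$ are distinct.
\end{lemma}
\begin{proof}
Put $Y=s_i(V)\setminus R_\varnothing$ and $Z=z_i(V)\setminus R_\varnothing$. The set $Z$ is non-empty because $0z_i\ne z_i$. It is fixed pointwise by $N$ and by all elements $t_i$; in particular $Z\subseteq Y$.

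Let $C$ be a component of $G[Y]$. Set $\varphi(v)=s_iv$ if $s_iv\in C$, and $\varphi(v)=0v$ otherwise. If $uv$ is an edge with $s_iu\in C$ and $s_iv\notin C$, then $s_iv\in R_\varnothing$, so $s_iv=0s_iv=0v$. Thus $\varphi$ is an endomorphism. Since $1_i\varphi=\varphi\ne0$, it has the form $t_i$. Its image therefore contains $Z$, which means $Z\subseteq C$. As $C$ was arbitrary, $G[Y]$ is connected.

We have $ts_i\ne s_i$ for some $t\in S$, so $Y$ contains vertices not fixed by $S$. Take a shortest path in $G[Y]$ from $Z$ to such a vertex, and let $p_i,q_i$ be its last two vertices. If $p_i$ has a predecessor on the path, this is a fixed neighbor. Otherwise $p_i\in Z$, and $z_iq_i$ is a fixed neighbor. Finally, the sets $R_i\setminus R_\varnothing$ are pairwise disjoint.
\end{proof}

\begin{prop}\label{prop:primitive}
Let $B$ be a primitive subset of $N$ with $|B|\ge3$, regarded as an $N_B$-act.
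\begin{enumerate}[(i)]
\item If $B$ has no fixed point, then $\Delta(G)\ge|B|+1$.
\item If $B$ has no non-identity automorphism, $|B|>\binom r2$ and $n\ge r|N|$, then $G$ contains a subdivision of $K_r$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $S=N_B$, and let ``fixed'' refer to $S$. For each $v\in V$ the map $B\to V$, $b\mapsto bv$, is equivariant, and hence injective or constant. Let $U$ be the set of vertices for which it is injective. For $v\notin U$ the vertex $bv$ is fixed. For $v\in U$ it is fixed only if $b$ is.

Apply Lemma~\ref{lem:branch} with $s$ equal to a non-fixed $b\in B$. Then $q_i=bu_i$ for some $u_i$, which must lie in $U$. As $Sb=B$ by Lemma~\ref{lem:prim}, the vertex $p_i$ is adjacent to $cu_i$ for every $c\in B$. In case (i) these are $|B|$ non-fixed neighbors, and $p_i$ also has a fixed one.

For (ii), take $b'\in B\setminus\{b\}$. For a component $C$ of $G[U]$, let $\varphi_C$ agree with $b'$ on $C$ and with $b$ elsewhere. This is an endomorphism, because $b$ and $b'$ agree outside $U$. It satisfies $\varphi_Cz=z$, so it belongs to $N\cup\{z\}$. It differs from $b$ exactly on $C$. Hence $G[U]$ has at most $|N|$ components, and one component $C$ contains $u_i$ for $r$ values of $i$.

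Consider the sets $cC$ with $c\in B$ non-fixed. There are at least $|B|-1\ge\binom r2$ such $c$. Each of these sets induces a connected subgraph, avoids all $p_i$, and contains a neighbor of each of the $r$ selected vertices $p_i$. They are also pairwise disjoint. Indeed, suppose $cu=c'u'$ with $c,c'$ non-fixed and $u,u'\in U$. Applying $S$ gives $Bu=Bu'$. So the rule $\sigma(x)u'=xu$ defines an automorphism $\sigma$ of $B$ with $\sigma(c)=c'$, whence $c=c'$. We can therefore join each pair of selected vertices through its own set $cC$.
\end{proof}

For a simple group $T$, possibly of prime order, let $\mu(T)$ be the least index of a proper subgroup.

\begin{prop}\label{prop:simple}
If $N=T$ is a simple group, then $\Delta(G)\ge\mu(T)+1$. If moreover $\mu(T)\ge2n$, then $G$ contains a subdivision of $K_n$.
\end{prop}
\begin{proof}
Let $W$ be the set of vertices not fixed by $T$, and put $W_I=W\cap R_I$. Then $W_\varnothing=\varnothing$. Each orbit in $W$ is faithful and has at least $\mu(T)$ elements. Apply Lemma~\ref{lem:branch} with $S=T$ and $s=1$. The vertex $p_i$ is adjacent to the whole orbit of $q_i\in W_i$ and to a fixed vertex. This proves the first assertion.

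\medskip\noindent\textbf{Claim.} For $I\ne\varnothing$, the group $T$ is transitive on the components of $G[W_I]$.

\noindent\textit{Proof of the Claim.}
Otherwise $W_I$ splits into non-empty invariant sets $W',W''$ with no edge between them. Take $g\in T\setminus\{1\}$. Acting by $g$ on $W'$ and trivially elsewhere defines an automorphism $\psi$ of $G[R_I]$. The endomorphism $\psi\circ1_I$ has $1_I$ as a power, so it equals $h_I$ for some $h\in T$. Faithfulness on $W'$ gives $h=g$, while faithfulness on $W''$ gives $h=1$.\hfill$\blacksquare$

\medskip
Let $A_i$ be the set of neighbors of $p_i$ in $W_i$. By the Claim, $A_i$ meets every component of $G[W_i]$. Also, for $i<j$, every component of $G[W_{\{i,j\}}]$ meets both of the disjoint sets $W_i$ and $W_j$. So $G[W_{\{i,j\}}]$ contains a path $Q_{ij}$ from $W_i$ to $W_j$ with no inner vertex in $W_i\cup W_j$. Its translates under $T$ have the same properties. Since $W_I\cap W_J=W_{I\cap J}$, their inner vertices lie in no $W_k$ and in no other $W_{\{k,l\}}$.

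Call $Y\subseteq W_i$ \emph{linked} if $G[W_i]$ contains $|Y|$ disjoint paths from $A_i$ to $Y$. The linked sets are the independent sets of a matroid on $W_i$~\cite{P68}. We choose one translate of each $Q_{ij}$ in turn, so that for every $i$ the ends chosen in $W_i$ are distinct and form a linked set. The chosen translates, the linking paths and the edges from $p_i$ to $A_i$ then contain a subdivision of $K_n$ with branch vertices $p_1,\dots,p_n$.

Suppose that $Q_{ij}$ is next. Let $u$ be its end in $W_i$, let $Y$ be the set of ends already chosen in $W_i$, and let $\overline Y$ be its closure in the matroid. The rank of $\overline Y$ is $|Y|<n$. By Menger's theorem, some set $X\subseteq W_i$ of $|Y|$ vertices meets all paths from $A_i$ to $\overline Y$ in $G[W_i]$. Let $P$ be a shortest path from $A_i$ to $u$ in $G[W_i]$. The distance from $A_i$ is constant on orbits, so $P$ meets each orbit at most once. Hence, for uniformly random $g\in T$, a given vertex lies on $gP$ with probability at most $1/\mu(T)$. Therefore
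\[\Pr(gu\in\overline Y)\le\Pr(gP\text{ meets }X)<\frac n{\mu(T)}\le\frac12.\]
The same holds in $W_j$. So some translate $gQ_{ij}$ has both ends outside the respective closures, and we choose it.
\end{proof}

\begin{teo}\label{teo:top}
For every $r$ there are a commutative inverse monoid and an aperiodic inverse monoid such that every graph representing either of them contains a subdivision of $K_r$.
\end{teo}
\begin{proof}
If $N$ is commutative, inverse or aperiodic, then so is $N[n]$. For the first monoid, take $\mathbb Z_p[r]$ with a prime $p\ge2r$ and apply Proposition~\ref{prop:simple}.

For the second, let $N=\Br_m$ and consider the left ideal $B=\{0,e_{11},\dots,e_{m1}\}$. If a congruence of $B$ identifies $e_{j1}$ with another element, then multiplication by $e_{ij}$ shows that it identifies $e_{i1}$ with $0$, for every $i$. So $B$ is primitive. It has a fixed point, and hence no non-identity automorphism by Lemma~\ref{lem:prim}. Apply Proposition~\ref{prop:primitive} with $m\ge\max(\binom r2,2)$ and $n=r|N|$.
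\end{proof}

\section{Pseudovarieties}

Pseudovarieties of groups are represented by cubic graphs~\cite{HN73}. In this section we show that for all other pseudovarieties the two obstructions just found are the only ones (Theorem~\ref{teo:pv}).

Let $\V$ be a pseudovariety containing a monoid that is not a group. That monoid has an idempotent other than $1$, so $\{0,1\}\in\V$. Hence $\V$ contains all commutative bands, and it is closed under adjoining a zero and under $N\mapsto N[n]$. Define
\[d(\V)=\sup\bigl(\{|B| : B\text{ is a primitive subset of some }N\in\V\}\cup\{\mu(T) : T\in\V\text{ is a simple group}\}\bigr).\]
Every two-element subset is primitive, so $d(\V)\ge2$.

\begin{lemma}\label{lem:notDS}
If $d(\V)$ is finite, then $\V\subseteq\DS$.
\end{lemma}
\begin{proof}
Otherwise $\Br_2\in\V$ by Lemma~\ref{lem:DS}. In $(\Br_2)^k$, the identity and the tuples with no identity coordinate form a submonoid. The Kronecker product maps it onto $\Br_{2^k}$. By the proof of Theorem~\ref{teo:top}, this monoid has a primitive subset of size $2^k+1$.
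\end{proof}

\begin{lemma}\label{lem:upper}
If $d=d(\V)$ is finite, then $w(M)\le d$ for every $M\in\V$.
\end{lemma}
\begin{proof}
We show that the full congruence of $M$ is $d$-thin. We may first adjoin a zero, since a chain for the larger monoid restricts to one for $M$. For a non-empty left ideal $I$, let $\rho_I$ be the congruence whose classes are $I$ and singletons. We can go from $\{0\}$ to $M$ through left ideals, adding one $\mathcal L$-class at a time. So let $I$ and $I\cup L$ be left ideals, where $0\in I$ and $L$ is an $\mathcal L$-class outside $I$. It suffices to connect $\rho_I$ to $\rho_{I\cup L}$ by a chain with indices at most $d$.

We first collapse the $\mathcal H$-classes in $L$. The elements $t$ with $Lt\subseteq L$ induce, by right multiplication, the Sch\"utzenberger group $\Gamma$ of $L$. It acts freely on $L$, and its orbits are the $\mathcal H$-classes~\cite[Appendix A]{RS09}. It is a quotient of a submonoid of $M$, so $\Gamma\in\V$. For a subgroup $\Lambda$ of $\Gamma$, let $\theta_\Lambda$ arise from $\rho_I$ by collapsing each $\Lambda$-orbit. This is a congruence. Indeed, if $x$ and $xt$ lie in one orbit, then $mx\gR mxt$, so these two elements lie both in $I$ or both in $L$; in the latter case they lie in one orbit. For $\Lambda\le\Lambda'$ we have $[\theta_{\Lambda'}:\theta_\Lambda]=|\Lambda':\Lambda|$. Every non-trivial subgroup of $\Gamma$ has a simple quotient in $\V$, and hence a proper subgroup of index at most $d$. This gives a suitable chain from $\rho_I$ to $\theta_\Gamma$.

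Continue with any maximal chain from $\theta_\Gamma$ to $\rho_{I\cup L}$, and let $\alpha\subsetneq\beta$ be consecutive terms. We will embed the $M$-act $(I\cup L)/\alpha$ into a quotient monoid of $M$. By Lemma~\ref{lem:cover}, the non-singleton $\beta$-classes in it then become primitive subsets of a member of $\V$, and $[\beta:\alpha]\le d$ follows.

No $\alpha$-class meets both $I$ and $L$, since otherwise left multiplication would give $\alpha=\rho_{I\cup L}$. Let $J$ be the $\mathcal J$-class containing $L$, and let $K=\{y\in M\mid J\not\subseteq MyM\}$. Both $K$ and $J\cup K$ are two-sided ideals containing $0$. For $x\in J$ choose $x^*\in L$ with $x^*\gR x$. The $\mathcal H$-class of $x^*$, and so its $\alpha$-class, depends only on the $\mathcal R$-class of $x$. Define an equivalence relation on $M$ by
\[x\equiv y\quad\text{if}\quad x=y,\quad\text{or}\quad x,y\in K,\quad\text{or}\quad x,y\in J,\ x\gL y\text{ and }x^*\mathrel\alpha y^*.\]

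To see that $\equiv$ is a two-sided congruence, let $m\in M$ and let $x\equiv y$ lie in $J$. We have $xm\gL ym$. So both products lie in $K$, or both lie in $J$ with $xm\gR x$ and $ym\gR y$. In either case $xm\equiv ym$. On the other side, $mx\gR mx^*$, $my\gR my^*$ and $mx^*\mathrel\alpha my^*$. If $mx^*$ and $my^*$ lie in $I$, then they have left $L$ and hence $J$, so $mx,my\in K$. Otherwise both lie in $L$, and then $mx,my\in J$ and $mx\gL x\gL y\gL my$. In either case $mx\equiv my$.

On $L$ the relations $\alpha$ and $\equiv$ agree, and for $x\in L$ each product $mx$ lies in $L$ or in $I\cap K$. Thus keeping the classes inside $L$ and sending $I$ to $K$ embeds $(I\cup L)/\alpha$ into $M/{\equiv}$, as required.
\end{proof}

\begin{teo}\label{teo:pv}
Let $\V$ be a pseudovariety containing a monoid that is not a group, and let $d=d(\V)$.
\begin{enumerate}[(i)]
\item If $d$ is finite, then connected $(d+1)$-regular graphs are $\End$-universal for $\V$, while graphs of maximum degree at most $d$, connected or not, are not.
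\item If $d$ is infinite, then no class excluding a topological minor is $\End$-universal for $\V$.
\end{enumerate}
\end{teo}
\begin{proof}
The positive part of (i) follows from Lemma~\ref{lem:upper} and Theorem~\ref{teo:width}. For $d=2$, the negative part holds because some commutative band is not represented with maximum degree at most $2$~\cite[Corollary 5.36]{KP22}. Let $d\ge3$. If $d=\mu(T)$ for a simple group $T\in\V$, then $T[1]$ requires degree $d+1$ by Proposition~\ref{prop:simple}. Otherwise $d=|B|$ for a primitive subset $B$ of some $N\in\V$. By Lemmas~\ref{lem:notDS} and~\ref{lem:DSprim}, it has no fixed point. So $N[1]$ requires degree $d+1$ by Proposition~\ref{prop:primitive}(i).

For (ii), if $\mu$ is unbounded on the simple groups in $\V$, apply Proposition~\ref{prop:simple}. Otherwise the members of $\V$ have arbitrarily large primitive subsets $B$, and $\V$ contains groups of only finitely many prime orders. By Lemma~\ref{lem:prim}(ii), every sufficiently large such $B$ has no non-identity automorphism. Now apply Proposition~\ref{prop:primitive}(ii).
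\end{proof}

\begin{corol}\label{cor:cubic}
For an arbitrary pseudovariety $\V$ of monoids the following are equivalent:
\begin{enumerate}[(i)]
\item connected cubic graphs are $\End$-universal for $\V$;
\item subcubic graphs are $\End$-universal for $\V$;
\item $\V$ consists of groups, or $\V\subseteq\DS$ and all groups in $\V$ are $2$-groups.
\end{enumerate}
\end{corol}
\begin{proof}
Clearly (i) implies (ii). If (ii) holds and $\V$ does not consist of groups, then $d(\V)=2$ by Theorem~\ref{teo:pv}. So $\V\subseteq\DS$ by Lemma~\ref{lem:notDS}, and $\V$ contains no group of odd prime order. This gives (iii). Finally, subgroups of members of $\V$ belong to $\V$, and groups have width $1$. So (iii) implies (i) by Theorems~\ref{teo:width} and~\ref{teo:nilpotent}.
\end{proof}

\section{Comments}

The hypothesis $M\in\DS$ in Theorem~\ref{teo:exact} cannot be dropped. Consider the star with leaves $1,\dots,r$, where $r\ge3$. Let $b_j$ be the endomorphism that fixes the center and the leaf $1$, and sends the other leaves to $j$. Then $\{b_1,\dots,b_r\}$ is a primitive subset of one class of $\kappa_{b_1}$, so $w(\End(K_{1,r}))=r$. Thus both $w(M)$ and $w(M)+1$ occur as the least maximum degree of a connected graph representing $M$. For individual monoids outside $\DS$ we have no algebraic criterion that decides between the two values.

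Theorem~\ref{teo:pv} shows that bounded degree and excluded topological minors represent the same pseudovarieties. For excluded minors, every pseudovariety containing $\{0,1\}$ is ruled out by~\cite[Theorem 5.35]{KP22}. It would be interesting to know which pseudovarieties of groups can be represented by a class excluding a minor.

\small
\begin{thebibliography}{99}
\bibitem{A94} J.~Almeida, \emph{Finite Semigroups and Universal Algebra}, World Scientific, 1994.
\bibitem{BP80} L.~Babai and A.~Pultr, \emph{Endomorphism monoids and topological subgraphs of graphs}, J. Combin. Theory Ser. B 28 (1980), 278--283.
\bibitem{F39} R.~Frucht, \emph{Herstellung von Graphen mit vorgegebener abstrakter Gruppe}, Compositio Math. 6 (1939), 239--250.
\bibitem{F49} R.~Frucht, \emph{Graphs of degree three with a given abstract group}, Canad. J. Math. 1 (1949), 365--378.
\bibitem{HP65} Z.~Hedrl\'in and A.~Pultr, \emph{Symmetric relations (undirected graphs) with given semigroups}, Monatsh. Math. 69 (1965), 318--322.
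\bibitem{HN73} P.~Hell and J.~Ne\v{s}et\v{r}il, \emph{Groups and monoids of regular graphs (and of graphs with bounded degrees)}, Canad. J. Math. 25 (1973), 239--251.
\bibitem{HM88} D.~Hobby and R.~McKenzie, \emph{The Structure of Finite Algebras}, Contemp. Math. 76, Amer. Math. Soc., 1988.
\bibitem{KP22} K.~Knauer and G.~Puig i Surroca, \emph{On endomorphism universality of sparse graph classes}, arXiv:2209.15453.
\bibitem{KP25} K.~Knauer and G.~Puig i Surroca, \emph{On rigid regular graphs and a problem of Babai and Pultr}, arXiv:2502.11421.
\bibitem{L82} E.~M. Luks, \emph{Isomorphism of graphs of bounded valence can be tested in polynomial time}, J. Comput. System Sci. 25 (1982), 42--65.
\bibitem{M81} S.~W. Margolis, \emph{On M-varieties generated by power monoids}, Semigroup Forum 22 (1981), 339--353.
\bibitem{P68} H.~Perfect, \emph{Applications of Menger's graph theorem}, J. Math. Anal. Appl. 22 (1968), 96--111.
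\bibitem{RS09} J.~Rhodes and B.~Steinberg, \emph{The $q$-theory of Finite Semigroups}, Springer, 2009.
\bibitem{S10} B.~Steinberg, \emph{A theory of transformation monoids: combinatorics and representation theory}, Electron. J. Combin. 17 (2010), R164; arXiv:1004.2982.
\end{thebibliography}
\end{document}
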